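\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\wh}{\widehat}
\newcommand{\tpi}{\widetilde\pi}

\begin{document}

\title[Cutoff and traps in the directed small world]{Cutoff and traps in Kleinberg's directed small world}
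\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on Kleinberg's small-world network in its original, directed form. Each of the $N$ vertices of the $d$-dimensional torus points to its lattice neighbors and to one more vertex, chosen with probability proportional to the distance raised to the power $-r$. This walk is not reversible, and its mixing time was left as an open question by Dyer, Galanis, Goldberg, Jerrum and Vigoda. We show that for $r<d$ there is cutoff at an explicit multiple of $\log N$. At the navigable exponent $r=d$, the walk started from a given vertex still mixes in order $\log N$ steps, but without cutoff, while the worst-case mixing time rises to
$\exp\{(1+o(1))(\log N/(\omega\log\log N))^{1/d}\}$, for an explicit constant $\omega$. For $r>d$, the mixing time is at least a power of $N$.
\end{abstract}

\maketitle

\section{Introduction}

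\subsection{Setting.}
Fix an integer $d\ge1$ and a real number $r\ge0$. Let $V=\Z_n^d$ and $N=n^d$. We write $|z|$ for the lattice distance from $z$ to $0$, in $V$ or in $\Z^d$. Define a probability $q$ on $V$ by $q(0)=0$ and
\[
q(z)=\frac{|z|^{-r}}{Z}\quad(z\neq0),\qquad Z=\sum_{z\neq0}|z|^{-r}.
\]
Let $(\zeta_u)_{u\in V}$ be independent with law $q$, and put $f(u)=u+\zeta_u$. The network has an arc from each vertex $u$ to each of its $2d$ lattice neighbors, and a \emph{shortcut} from $u$ to $f(u)$. We call $f$ the \emph{environment}. This is the model of Kleinberg~\cite{K} with one long-range contact per vertex, placed on the torus as in~\cite{DGGJV}.

The random walk $(X_t)$ follows a uniformly chosen outgoing arc at each step. With $\beta=1/(2d+1)$, its transition matrix is
\[
P(x,y)=\beta\left(\ind_{\{|x-y|=1\}}+\ind_{\{y=f(x)\}}\right).
\]
The lattice arcs make $P$ irreducible, so it has a unique stationary distribution $\pi$, which depends on the whole environment. We set
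\[
\cD_x(t)=\|P^t(x,\cdot)-\pi\|_\tv,\qquad \cD(t)=\max_{x\in V}\cD_x(t),\qquad \tmix(\eps)=\inf\{t:\cD(t)<\eps\}.
\]
All limits are taken as $n\to\infty$, with $d$ and $r$ fixed.

\subsection{Results.}
The constants in our results come from the displacement of the walk between two uses of a shortcut. Let $(S_k)$ be the simple random walk on $\Z^d$, and let $\tau$ be independent of it, with $\P(\tau=k)=\beta(1-\beta)^k$ for $k\geq0$. Put
\[
g(z)=\P(S_\tau=z),\qquad H=-\sum_{z\in\Z^d}g(z)\log g(z),\qquad t_\star=\frac{\log N}{\beta H}.
\]
The exponential decay of $g$ is governed by the norm
\[
\|z\|=\max_{\lambda\in\cK}\lambda\cdot z,\qquad\text{where}\qquad \cK=\Big\{\lambda\in\R^d:\sum_{i=1}^d\cosh\lambda_i\le d+\tfrac12\Big\}.
\]
Let $\omega$ be the volume of the unit ball of this norm, and let
\[
R=\left(\frac{\log N}{\omega\log\log N}\right)^{1/d}.
\]

\begin{theorem}\label{thm:cutoff}
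If $r<d$, then the walk has cutoff at time $t_\star$ from every starting point: for all $\eps\in(0,1)$,
\[
\min_{x\in V}\cD_x(\lfloor(1-\eps)t_\star\rfloor)\overset{\P}{\longrightarrow}1
\qquad\text{and}\qquad
\cD(\lceil(1+\eps)t_\star\rceil)\overset{\P}{\longrightarrow}0 .
\]
\end{theorem}

\begin{theorem}\label{thm:trap}
If $r=d$, then for all $\eps\in(0,1)$,
\[
\frac{\log\tmix(\eps)}{R}\overset{\P}{\longrightarrow}1 .
\]
\end{theorem}

\begin{theorem}\label{thm:fixed}
If $r=d$, then $\cD_0(\lfloor st_\star\rfloor)\overset{\P}{\to}1$ for $s<1$. Moreover, there are $c,C>0$, depending only on $d$, such that for every $s>1$,
\[
\tfrac12e^{-Cs}-o_\P(1)\le\cD_0(\lfloor st_\star\rfloor)\le e^{-c(s-1)}+o_\P(1).
\]
In particular, the walk started from a given vertex mixes in order $\log N$ steps and has no cutoff.
\end{theorem}

\begin{theorem}\label{thm:poly}
If $r>d$, then $\cD(\lfloor n^b\rfloor)\overset{\P}{\to}1$ for every $0<b<\min\{r-d,1\}$.
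\end{theorem}

The exponent $r=d$, at which greedy routing is efficient, thus forms a phase of its own for the random walk. There the mixing time is larger than every power of $\log N$ and smaller than every power of $N$. On the cycle, for instance, $\omega^{-1}=\log\frac{1+\sqrt5}{2}$, and Theorem~\ref{thm:trap} reads
\[
\tmix(\eps)=\Big(\frac{1+\sqrt5}{2}\Big)^{(1+o_\P(1))\log n/\log\log n}.
\]

The starting point of this work is an idea of Ben-Hamou~\cite{BH}. For two communities joined by a fraction $\alpha$ of the edges, she showed that cutoff is decided by comparing the entropic time, of order $\log N$, with the time $1/\alpha$ needed to find one of these edges. Our network has no communities, but $q$ contains a multiple $\alpha$ of the uniform distribution. The shortcuts drawn from this component play the role of her crossing edges. One may take $\alpha$ constant when $r<d$, whereas $\alpha\asymp1/\log N$ when $r=d$, which is exactly her threshold. This explains Theorems~\ref{thm:cutoff} and~\ref{thm:fixed}.

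Theorem~\ref{thm:trap} comes from a second appearance of $1/\log N$. When $r=d$, this is also, up to constants, the probability that a shortcut lands in a prescribed macroscopic part of a small ball around its origin. Somewhere in the torus there is therefore a ball of almost $\log N/\log\log N$ vertices whose shortcuts all point near its center. Since shortcuts cannot be crossed backwards, the walk must cross the radius of this ball by lattice steps alone in order to leave it. We show that nothing in the network slows the walk down more than this.

\subsection{Related work.}
Dyer, Galanis, Goldberg, Jerrum and Vigoda~\cite{DGGJV} studied an undirected variant of the network, with independent edges, for $d=2$. They proved that the lazy walk has mixing time $\Theta(\log n)$ for $r<2$, $O(\log^4n)$ for $r=2$, and $n^{\Omega(1)}$ for $r>2$. They posed the directed model as an open question, noting that even its stationary distribution is hard to understand. Recently, Baran, Hermon, \v Sarkovi\'c, Sly and Sousi~\cite{BHSSS} showed that for $r=d\ge3$ the undirected model has mixing time of order $\log n$ and no cutoff. Theorem~\ref{thm:trap} shows that the directed model behaves very differently. We know of no earlier estimate of its mixing time.

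Cutoff on sparse random graphs was established in~\cite{LS,BS,BLPS}, and the threshold of~\cite{BH} was extended to other models in~\cite{HSS2,BHSS}. For random digraphs without geometry, cutoff at an entropic time is due to Bordenave, Caputo and Salez~\cite{BCS1,BCS2}. Dubail~\cite{Du} proved cutoff from typical starting points for mixtures of a fixed chain with a randomly relabeled one, a setting close to our case $r=0$, and observed that worst-case mixing may be slower without reversibility.

We borrow several tools. Cutting a trajectory at a random edge, truncating the weights of the two halves and concentrating over that edge is the method of~\cite{BS,BH}. Approximating $\pi$ by running the walk from the uniform distribution is from~\cite{BCS1}. The splitting of shortcuts into short, long and uniform ones is from~\cite{BHSSS}, and our unfolded walk is a directed version of the walk on the quasi-trees of~\cite{HSS1,BHSSS}. Balls with an inward drift are the standard traps for random walks in random environment~\cite{Ze}.

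\subsection{Open questions.}
We leave the following questions unanswered.
\begin{itemize}
\item For $r>d$ we only prove a lower bound. Is the exponent $r-d$ sharp when $d\ge2$ and $r$ is close to $d$?
\item For $r=d$, Theorem~\ref{thm:trap} is not precise enough to rule out cutoff from the worst starting point. We expect that there is none.
\item What is the cutoff window for $r<d$?
\end{itemize}

\section{A coupling with independent excursions}\label{sec:coupling}

Until the end of Section~\ref{sec:fixed} we assume that $r\le d$. We write $\bP_x$ and $\bE_x$ for the law of the walk given the environment, and $\P$ and $\E$ for the joint law, the walk being started at $0$ unless stated otherwise. The uniform distribution on $V$ is denoted by $\cU$. Constants may depend on $d$, $r$ and on parameters that have been fixed. Set
\[
\eta=\frac{\log\log N}{\log N},\qquad \ell=n^{3/4},\qquad T=\big\lceil N^{1/\sqrt{\log\log N}}\big\rceil .
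\]
We have $Z\asymp N^{1-r/d}$ if $r<d$. If $r=d$, then $\sum_{0<|z|\le m}|z|^{-d}$ is asymptotic to a constant multiple of $\log m$, and $Z\asymp\log N$. Three estimates follow. First,
\begin{equation}\label{eq:min}
\min_{z\ne0}q(z)\ge\frac{\alpha_\star}{N},\qquad\text{where }\alpha_\star=c\text{ if }r<d,\quad\alpha_\star=\frac{c}{\log N}\text{ if }r=d.
\end{equation}
Second, for every fixed $a$, uniformly over sets $S\subset V$ with $|S|\le(\log N)^a$,
\begin{equation}\label{eq:small}
q(S)=O(\eta),\qquad\text{and}\qquad q(S)=O\big((\log N)^aN^{r/d-1}\big)\ \text{ if }r<d.
\end{equation}
Third, with $p_\infty=1$ if $r<d$ and $p_\infty=1/4$ if $r=d$,
\begin{equation}\label{eq:long}
p:=\sum_{|z|>\ell}q(z)\longrightarrow p_\infty,\qquad\max_{|z|>\ell}q(z)=O(N^{-3/4}).
\end{equation}

We drive the walk by i.i.d.\ \emph{steps}, uniform in $\{\pm e_1,\dots,\pm e_d,*\}$ and independent of $f$. The step $*$ is a \emph{jump} along the shortcut. Let $\xi_j\in\Z^d$ be the sum of the lattice steps made between the $(j-1)$-th and the $j$-th jump. Whatever the environment, the $\xi_j$ are i.i.d.\ with law $g$, and
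\begin{equation}\label{eq:g}
g(z)\ge\beta^{|z|+1},\qquad\P(|\xi_1|>w)\le(1-\beta)^w .
\end{equation}
A jump is \emph{fresh} if no earlier jump left from the same vertex, and \emph{repeated} otherwise. It is \emph{long} if its length exceeds $\ell$, and \emph{short} otherwise. Under $\P$, the environment can be revealed as the walk moves. The displacements of the successive fresh jumps are then i.i.d.\ with law $q$, and independent of the steps.

When $r=d$, short jumps close cycles too often for $X$ to be coupled with a walk with independent increments. We therefore unfold the network along the long jumps only. Consider pairs $(\sigma,z)$, where $z\in V$ and $\sigma$ is a finite word with letters in $V$, called a \emph{sheet}. Attach to these pairs i.i.d.\ variables $\wh\zeta(\sigma,z)$ with law $q$. The \emph{unfolded walk} $\wh X$ starts at $(\emptyset,0)$. From $(\sigma,z)$, a lattice step $e$ takes it to $(\sigma,z+e)$. A jump takes it to $(\sigma,z+\wh\zeta(\sigma,z))$ if $|\wh\zeta(\sigma,z)|\le\ell$, and to $(\sigma z,0)$ otherwise. Define a projection onto $V$ by
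\[
\Phi(\emptyset,z)=z,\qquad\Phi(\sigma u,z)=\Phi(\sigma,u)+\wh\zeta(\sigma,u)+z .
\]
Below, $X,X'$ are two walks from $0$ in the same environment, driven by independent steps, and $\wh X,\wh X'$ are two unfolded walks using these steps and the same variables $\wh\zeta$.

\begin{lemma}\label{lem:coupling}
There is a coupling under which, with probability $1-O(T^2N^{-3/4})$, the map $\Phi$ is injective on the set visited by $\wh X$ and $\wh X'$ up to time $T$, and $X_t=\Phi(\wh X_t)$, $X'_t=\Phi(\wh X'_t)$ for all $t\le T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Run $\wh X$ and then $\wh X'$. When a variable $\wh\zeta(\sigma,z)$ is used for the first time, assign its value to $\zeta_{\Phi(\sigma,z)}$. As long as $\Phi$ is injective on the visited set, this reveals $f$ with the correct law. If injectivity fails, complete $f$ independently.

Given the unfolded trajectories, the displacements of the distinct long shortcuts they use are i.i.d., with law $q$ conditioned on $\{|z|>\ell\}$. The map $\Phi$ is injective on each sheet. For two visited points in different sheets, the difference of the images is, up to a sign, one of these displacements plus a term independent of it. By~\eqref{eq:long}, it vanishes with probability $O(N^{-3/4})$. There are $O(T^2)$ pairs.
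\end{proof}

The $i$-th \emph{excursion} $E_i$ records the steps and the positions of $\wh X$ in its $i$-th sheet, up to and including the step that leaves the sheet. The excursions are i.i.d. An excursion is infinite only if its sheet has no long shortcut, an event of probability $(1-p)^N$ which we disregard.

\begin{lemma}\label{lem:repeat}
For $t\le T$, the expected number of repeated jumps among the first $t$ steps is $O(\eta t)$, both for $X$ and for $\wh X$. If moreover $t\to\infty$, then $\wh X$ makes $(p_\infty\beta+o_\P(1))t$ long jumps by time $t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:repeat}]
Let $i_0=\lceil(\log N)^{3/2}\rceil$ and $w=(\log N)^2$. Consider one excursion, and let $u_1,u_2,\dots$ be the departure points of its fresh jumps. Let $A_i$ be the event that there is an $i$-th fresh jump, and let $\cF_i$ be the history just before its displacement is revealed. Let $Y_i$ be the number of repeated jumps between the $i$-th and the $(i+1)$-th fresh jump, with $Y_i=0$ outside $A_{i+1}$.

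Let $B_i$ be the event that the $i$-th fresh jump is short, and that either it lands within distance $2w$ of $\{u_1,\dots,u_i\}$ or the next lattice displacement $\xi$ has $|\xi|>w$. By~\eqref{eq:small} and~\eqref{eq:g}, $\P(B_i\mid\cF_i)\le C\eta$ for $i\le i_0$. On $A_{i+1}\setminus B_i$, we have $Y_i=0$, and $u_{i+1}$ is at distance more than $w$ from $u_1,\dots,u_i$.

Put $b_i=\sum_{j<i}\ind_{B_j}$. By the last remark, a ball of radius $w/2$ contains at most $b_i+1$ of the points $u_1,\dots,u_i$. For $i\le i_0$, every vertex is therefore within distance $b_i+1$ of a vertex outside $\{u_1,\dots,u_i\}$. By~\eqref{eq:g}, from any landing point, the next jump is fresh with probability at least $\beta^{b_i+2}$. Hence
\[
\E[Y_i\mid\cF_i]\le C\eta\,\beta^{-b_i-2}\,\ind_{A_i}.
\]
On the other hand, for large $n$,
\[
\E\big[\ind_{A_{i+1}}\beta^{-b_{i+1}}\mid\cF_i\big]\le\Big(1-p+\frac{C\eta}{\beta}\Big)\ind_{A_i}\beta^{-b_i}\le\frac9{10}\,\ind_{A_i}\beta^{-b_i}.
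\]
It follows that $\sum_{i\le i_0}\E Y_i=O(\eta)$. The first $t$ steps involve at most $t$ excursions, and the probability that one of them has more than $i_0$ fresh jumps is at most $t(1-p)^{i_0}=O(\eta)$. This proves the first claim for $\wh X$, and Lemma~\ref{lem:coupling} transfers it to $X$.

In particular, $\wh X$ makes $(\beta+o_\P(1))t$ fresh jumps by time $t$. They are long independently with probability $p$, and every long jump of $\wh X$ is fresh. The second claim follows.
\end{proof}

We now show that the walk has spread over more than $\sqrt N$ vertices shortly after time $t_\star/2$. Fix $\eps\in(0,1)$ and set
\begin{equation}\label{eq:t0}
t_0=\lceil(1+\eps)t_\star/2\rceil,\qquad a=\eps/6,\qquad\theta=N^{-1/2-a}.
\end{equation}

\begin{lemma}\label{lem:spread}
We have $\max_{t_0\le t\le T}\P\big(P^t(0,X_t)>\theta\big)\to0$. Moreover, the number of sheets visited by both $\wh X$ and $\wh X'$ is tight.
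\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $E,E'$ be the first excursions of $\wh X,\wh X'$. Let $\kappa(E)$ be the conditional probability, given $E$, that $E'$ leaves the sheet from the same vertex as $E$. If $E$ has $\Gamma$ jumps, put $\kappa_0(E)=\prod_{j\le\Gamma}g(\xi_j)$. This is the conditional probability that $\wh X'$ has the same first $\Gamma$ lattice displacements as $\wh X$, so $\kappa\ge\kappa_0$.

Reveal $E$ and then $E'$, and let $w=(\log N)^2$. Call the pair \emph{regular} if all lattice displacements have length at most $w$, and each newly revealed short jump lands at distance more than $2w$ from $0$ and from all earlier landing points. Until the first violation, the balls of radius $w$ around $0$ and the landing points are disjoint. A departure point then determines the whole sequence of lattice displacements leading to it. Thus $E$ has no repeated jump, and $E'$ only uses new shortcuts once it has parted from $E$. The number of jumps before the first violation is therefore tight, and by~\eqref{eq:small} and~\eqref{eq:g} the pair is regular with probability $1-o(1)$.

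This has two consequences. First, $\E[\kappa(E)-\kappa_0(E)]\to0$. Second, $-\log\kappa_0(E)$ converges in law to
\[
I=\sum_{j=1}^{\Gamma_\infty}-\log g(\xi_j),
\]
where $\Gamma_\infty\geq1$ is geometric with parameter $p_\infty$ and independent of $(\xi_j)$. Hence $-\log\kappa(E)$ also converges in law to $I$, whose mean is $H/p_\infty$.

The sheets are independent. So, given $E_1,\dots,E_m$, the probability that $\wh X'$ enters the $(m+1)$-th sheet of $\wh X$ is $\prod_{i\le m}\kappa(E_i)$. Since $\E\kappa(E)\to\E e^{-I}<1$, the tightness claim follows.

Take $m=\lfloor(1-\eps/4)p_\infty\beta t_0\rfloor$, so that $mH/p_\infty\ge(\frac12+\frac\eps4)\log N-O(1)$. Let $\cT$ be the event that $m$ excursions are completed by time $t_0$ and that $\prod_{i\le m}\kappa(E_i)\le N^{-1/2-\eps/5}$. By Lemma~\ref{lem:repeat} and the law of large numbers for the variables $-\log\kappa(E_i)$, truncated at a large constant, $\P(\cT)\to1$. This event only involves the steps and the displacements of the walk, so it can be defined for $X$ as well, by cutting its trajectory at the long jumps. For $t_0\le t\le T$, Lemma~\ref{lem:coupling} gives
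\[
\E\big[P^t(0,X_t)\ind_\cT\big]=\P(X'_t=X_t,\ \cT)\le N^{-1/2-\eps/5}+O(T^2N^{-3/4})=o(\theta).
\]
Markov's inequality completes the proof.
\end{proof}

The last estimate of this section concerns a uniform starting point. It remains valid if the vertices carry additional labels, the pairs formed by $\zeta_u$ and the label of $u$ being i.i.d.

\begin{lemma}\label{lem:meet}
Consider two walks of length $t$ in the same environment, with independent steps and starting points, the second one starting from $\cU$. Their ranges intersect with probability at most $(t+1)^2/N$. Consequently,
\begin{equation}\label{eq:l2}
\E\sum_{u\in V}\bP_\cU(X\text{ visits }u\text{ by time }t)^2\le\frac{(t+1)^3}{N},
\end{equation}
and if $|F|\le1$ is a function of the first $t$ steps, of the vertices visited and of their labels, then $\bE_\cU F$ has variance at most $2(t+1)^2/N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
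Reveal the first walk. Until it meets the range of the first one, the second walk can be coupled with a walk in an independent environment. The latter is uniformly distributed at each time, by translation invariance. This gives the first bound. The left side of~\eqref{eq:l2} is the expected size of the intersection of the two ranges when both walks start from $\cU$, and the variance is the covariance of $F$ between these two walks.
\end{proof}

\section{Mixing from most starting points}\label{sec:most}

We keep the notation~\eqref{eq:t0}. Fix $b>0$, and fix $A>0$ such that $\alpha=A/\log N$ is at most $\alpha_\star$ for large $n$. Any $A$ is allowed when $r<d$. When $r=d$, we take for $A$ a small constant depending only on $d$. Let
\[
k=\lceil b\log N\rceil,\qquad t_1=2t_0+k,\qquad L=\lceil\log N\rceil,\qquad\gamma=e^{-\beta Ab}.
\]
Given $f$, \emph{mark} each vertex $u$ independently with probability $\alpha/(Nq(\zeta_u))$, which is at most $1$ by~\eqref{eq:min}. Marks are from now on part of the environment. For $v\ne u$,
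\begin{equation}\label{eq:mark}
\P(u\text{ is marked},\ f(u)=v)=\alpha/N .
\end{equation}
Let $J(u,v)=\beta\ind_{\{u\text{ is marked},\,f(u)=v\}}$ and $Q_m=(P-J)^mP^{t_0}$. Decomposing a trajectory according to its last jump from a marked vertex before time $t-t_0$, we get, for $t\ge t_1$,
\begin{equation}\label{eq:last}
P^t\ge\sum_{m=0}^{k-1}P^{t-t_0-m-1}JQ_m
\end{equation}
entrywise. We will show that $J$ can be replaced here by its mean. Every row of $P^t$ then nearly dominates one and the same measure,
\[
\tpi=\beta\alpha\sum_{m=0}^{k-1}\cU Q_m .
\]
Define $a_j(u)=\bP_0(X_j=u,\text{ no jump from }u\text{ before time }j)$, and
\[
e_j=1-\sum_{u}(a_j(u)\wedge\theta),\qquad e'_m=\frac1N\sum_{v,y}\big(P^{m+t_0}(v,y)-\theta\big)_+ .
\]

\begin{lemma}\label{lem:junction}
For large $n$, all $j\le T$ and all $m<k$,
\[
\sum_{y\in V}\Big(\beta\alpha\,\cU Q_m(y)-P^jJQ_m(0,y)\Big)_+\le\beta\alpha(e_j+e'_m)+\epsilon_{j,m},
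\]
where $\epsilon_{j,m}\geq0$ and $\E\,\epsilon_{j,m}\le N^{-a/3}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:junction}]
Let $W$ contain each vertex independently with probability $\rho=N^{-a}$, independently of everything else, and let $\E_W$ denote the average over $W$ alone. Let $a^W(u)$ and $Q^W(v,y)$ be the contributions to $P^j(0,u)$ and $Q_m(v,y)$ of the trajectories that never jump from $W$. They depend only on $W$ and on the environment outside $W$. Note that $a^W(u)\le a_j(u)$ when $u\in W$. Set
\[
Y^W(y)=\frac\beta\rho\sum_{u\in W}\ind_{\{u\text{ is marked}\}}\,\big(a^W(u)\wedge\theta\big)\big(Q^W(f(u),y)\wedge\theta\big).
\]
Each $u$ belongs to $W$ with probability $\rho$, so
\begin{equation}\label{eq:below}
\E_WY^W(y)\le P^jJQ_m(0,y).
\end{equation}

Condition on $W$ and on the environment outside $W$. The terms of $Y^W(y)$ are then independent and lie in $[0,\theta^2/\rho]$. By~\eqref{eq:mark}, their sum has mean
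\[
M^W(y)=\frac{\beta\alpha}{\rho N}\sum_{u\in W}\sum_{v\ne u}\big(a^W(u)\wedge\theta\big)\big(Q^W(v,y)\wedge\theta\big),
\]
and its variance is at most $\theta^2M^W(y)/\rho$. Let $M=\E_WM^W$, that is,
\begin{equation}\label{eq:M}
M(y)=\frac{\beta\alpha}{N}\sum_{u}\sum_{v\ne u}\E_W\Big[\big(a^W(u)\wedge\theta\big)\big(Q^W(v,y)\wedge\theta\big)\,\Big|\,u\in W\Big].
\end{equation}
We have $M\le\beta\alpha\,\cU Q_m$ pointwise, so $M$ has total mass at most $1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:conc}
\E\sum_y\big|Y^W(y)-M^W(y)\big|\le\frac{\theta}{\sqrt\rho}\sum_y\sqrt{\E M(y)}\le\theta\sqrt{N/\rho}=N^{-a/2}.
\end{equation}

It remains to compare the total masses of $\beta\alpha\,\cU Q_m$ and $M$. We pass from the former to~\eqref{eq:M} by four replacements, and we record the mass lost in each, divided by $\beta\alpha$.
\begin{itemize}
\item Inserting the factor $\sum_u(a_j(u)\wedge\theta)$ loses at most $e_j$.
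\item Replacing $Q_m$ by $Q_m\wedge\theta$ loses at most $e'_m$, because $Q_m\le P^{m+t_0}$.
\item Replacing $a_j(u)$ by $a^W(u)$, given $u\in W$, loses at most $j\rho$. Indeed, a trajectory counted in $a_j(u)$ jumps from at most $j$ vertices, all different from $u$.
\item Replacing $Q_m(v,y)$ by $Q^W(v,y)\ind_{\{v\ne u\}}$, given $u\in W$, loses at most
\[
(m+t_0)\rho+\sum_ua_j(u)\,\bP_\cU(X\text{ visits }u\text{ by time }m+t_0).
\]
By Lemma~\ref{lem:meet}, the last sum has expectation at most $(T+1)^2/N$.
\end{itemize}
Since $T=N^{o(1)}$, these bounds, \eqref{eq:below} and~\eqref{eq:conc} prove the lemma.
\end{proof}

For a probability $\mu$ on $V$, let $\delta(\mu)=\sum_y(\tpi(y)-\mu(y))_+$. The function $\delta$ is convex, and for any two probabilities,
\begin{equation}\label{eq:overlap}
\|\mu-\mu'\|_\tv\le1-\tpi(V)+\delta(\mu)+\delta(\mu').
\end{equation}

\begin{proposition}\label{prop:most}
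We have $\tpi(V)\ge1-\gamma-o_\P(1)$. Moreover, uniformly in $x\in V$,
\begin{equation}\label{eq:defect}
\E\max_{t_1\le t\le t_1+L}\delta\big(P^t(x,\cdot)\big)\to0
\qquad\text{and}\qquad
\frac1T\sum_{t=t_1}^T\E\,\delta\big(P^t(x,\cdot)\big)\to0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:most}]
The mass of $\cU Q_m$ is the $\bP_\cU$-probability of making no jump from a marked vertex in $m$ steps. Under the joint law, and given that no such jump has occurred yet, the next step is one with probability at most $\beta\alpha$. Hence
\[
\E\,\tpi(V)\ge\beta\alpha\sum_{m<k}(1-\beta\alpha)^m\ge1-\gamma .
\]
Since $\alpha k=O(1)$, Lemma~\ref{lem:meet} shows that the variance of $\tpi(V)$ tends to $0$.

By translation invariance, it suffices to prove~\eqref{eq:defect} for $x=0$. We have
\[
\E e_j\le\P(X\text{ jumped from }X_j\text{ before time }j)+\P\big(P^j(0,X_j)>\theta\big).
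\]
The first term is $1/\beta$ times the probability that step $j+1$ is a repeated jump. By Lemmas~\ref{lem:repeat} and~\ref{lem:spread}, $\sum_{t_0\le j<t}\E e_j=o(t)$ uniformly in $t\le T$. Lemma~\ref{lem:spread} also gives $\max_{m<k}\E e'_m\to0$.

For $t_1\le t\le T$, we deduce from~\eqref{eq:last} and Lemma~\ref{lem:junction} that
\[
\delta\big(P^t(0,\cdot)\big)\le\sum_{m<k}\Big(\beta\alpha\,e_{j}+\beta\alpha\,e'_m+\epsilon_{j,m}\Big),\qquad j=t-t_0-m-1\ge t_0 .
\]
For $t\le t_1+L$, we bound the contribution of $e_j$ and $\epsilon_{j,m}$ by summing over all $t_0\le j<t_1+L$. The resulting bound does not depend on $t$, and its expectation is $o(\alpha\log N)+O(N^{-a/3}\log^2N)=o(1)$. When we average over $t\le T$ instead, each $e_j$ appears at most $k$ times, and the expectation is $o(\alpha k)+O(kN^{-a/3})=o(1)$.
\end{proof}

Put $\nu=\cU P^{t_1}$. By convexity, $\delta(\nu)=o_\P(1)$. Define
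\[
\Delta(v)=\max_{t_1\le t\le t_1+L}\|P^t(v,\cdot)-\nu\|_\tv,\qquad\cG=\{v\in V:\Delta(v)\le2\gamma\}.
\]
To handle the worst starting point, we must show that the walk finds $\cG$, although this set depends on the whole environment. For $U\subset V$, let $\cG(U)$ be the set of vertices that belong to $\cG$ in \emph{every} environment agreeing with $f$ outside $U$. Then $\cG(U)\subset\cG$, and $\cG(U)$ depends only on the values of $f$ outside $U$.

\begin{lemma}\label{lem:robust}
With probability $1-o(1)$, we have $|\cG(U)|\ge N/2$ for all $U$ with $|U|\le N^{1/4}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
By Proposition~\ref{prop:most} and~\eqref{eq:overlap}, $\P(\Delta(v)>3\gamma/2)\to0$ uniformly in $v$. So, with probability $1-o(1)$, at least $3N/4$ vertices have $\Delta(v)\le3\gamma/2$. By~\eqref{eq:l2}, with probability $1-o(1)$, no vertex is visited by time $t_1+L$ with $\bP_\cU$-probability more than $N^{-1/3}$.

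Assume that both events hold, and let $|U|\le N^{1/4}$. Write $h(v)=\bP_v(X\text{ visits }U\text{ by time }t_1+L)$. The average of $h$ is at most $N^{-1/12}$, so $h(v)\le N^{-1/24}$ for all but $o(N)$ vertices. Changing $f$ on $U$ changes $\Delta(v)$ by at most $h(v)+N^{-1/12}$, and the lemma follows.
\end{proof}

We will apply Lemma~\ref{lem:robust} to sets $U$ produced by an exploration of $f$ that does not look at $U$. Given the exploration and the values of $f$ outside $U$, the set $\cG(U)$ is known, and the $\zeta_u$, $u\in U$, are i.i.d.\ with law $q$. By~\eqref{eq:min}, on the event $|\cG(U)|\ge N/2$,
\begin{equation}\label{eq:trial}
\text{the events }\{f(u)\in\cG(U)\},\ u\in U,\text{ are independent, of probability at least }\alpha_\star/3 .
\end{equation}

\section{Proof of Theorem~\ref{thm:cutoff}}\label{sec:cutoff}

\subsection{Upper bound.}
Let $r<d$. Choose $c_0$ such that $h=\lceil c_0\log\log N\rceil$ satisfies $(\max g)^h\le(\log N)^{-3}$. Then choose a fixed ball $B\subset\Z^d$ so large that $g(B)^h\ge c(\log N)^{-1/4}$.

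\begin{lemma}\label{lem:start}
With probability $1-o(1)$, for every $x\in V$, the $(h+1)$-th jump of the walk started at $x$ lands in $\cG$ with $\bP_x$-probability at least $c(\log N)^{-1/4}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Fix $x$ and a large constant $K$. We make successive attempts from the vertices $x+ie_1$, $1\le i\le K$. In attempt $i$, we reveal $f(x+ie_1)$ and call it a node of generation $1$. For each node $y$ of generation less than $h$, we reveal $f(u)$ for all $u\in y+B$, and these values are nodes of the next generation. The attempt is abandoned as soon as the ball $y+B$ of a new node contains one of the $K$ starting vertices or meets the ball of an earlier node, from any attempt. In particular, no shortcut is revealed twice.

The total number of nodes is at most a power of $\log N$. By~\eqref{eq:small}, each attempt is abandoned with conditional probability at most $N^{-(1-r/d)/2}$. For $K$ large enough, some attempt succeeds with probability $1-O(N^{-2})$.

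Stop at the first success, say $i$, and let $U$ be the union of the balls of its nodes of generation $h$. The vertices $u\in U$ are in bijection with the sequences $(z_1,\dots,z_h)\in B^h$. If $(\xi_1,\dots,\xi_{h+1})=(ie_1,z_1,\dots,z_h)$, then the $(h+1)$-th jump leaves from $u$. The weights $\mathbf w(u)=\prod_jg(z_j)$ are at most $(\log N)^{-3}$, and their sum is $g(B)^h$. By~\eqref{eq:trial} and Chernoff's bound, on the event $|\cG(U)|\ge N/2$,
\[
\sum_{u\in U}\mathbf w(u)\ind_{\{f(u)\in\cG(U)\}}\ge\frac{\alpha_\star}{6}\,g(B)^h
\]
with conditional probability at least $1-\exp(-c(\log N)^{11/4})$. Since $g(ie_1)\ge\beta^{K+1}$ and $\alpha_\star$ is a constant, we conclude by a union bound over $x$ and Lemma~\ref{lem:robust}.
\end{proof}

Apply Lemma~\ref{lem:start} to successive blocks of $h+1$ jumps. From every starting point, with $\bP_x$-probability $1-o(1)$, one of the first $\sqrt{\log N}$ jumps lands in $\cG$, and this happens before time $L'=\lceil(\log N)^{2/3}\rceil$. The strong Markov property and the definition of $\cG$ then give
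\[
\max_{x\in V}\|P^{t_1+L'}(x,\cdot)-\nu\|_\tv\le2\gamma+o_\P(1).
\]
Averaging over $x$ according to $\pi$, we obtain
\begin{equation}\label{eq:pinu}
\|\pi-\nu\|_\tv\le2\gamma+o_\P(1),
\end{equation}
and so $\cD(t_1+L')\le4\gamma+o_\P(1)$. Now $t_1+L'=(1+\eps)t_\star+(b+o(1))\log N$. The numbers $\eps$ and $b$ may be taken as small as we wish, and $A$ may then be taken so large that $\gamma$ is as small as we wish. The upper bound follows.

\subsection{Lower bound.}\label{subsec:entropy}
We only use that~\eqref{eq:pinu} holds with arbitrarily small $\gamma$, for some $t_1=O(\log N)$. Let $s<1$, $t=\lfloor st_\star\rfloor$ and $m=\lceil\beta t+(\log N)^{2/3}\rceil$. By~\eqref{eq:g}, $\log g(\xi_1)$ has finite variance. So, with probability $1-o(1)$, the walk makes fewer than $m$ jumps by time $t$, and
\[
\prod_{j=1}^mg(\xi_j)\ge\exp\big(-mH-(\log N)^{2/3}\big)=N^{-s-o(1)}.
\]
This event depends only on the steps, and at most $N^{s+o(1)}$ sequences $(\xi_1,\dots,\xi_m)$ satisfy the inequality. Given $f$ and the starting point, $X_t$ is determined by this sequence, the number of jumps, and the lattice displacement since the last jump. Hence, for every $f$ and $x$, there is a set $\Lambda_x$ with $|\Lambda_x|\le N^{s+o(1)}$ and $P^t(x,\Lambda_x)\ge1-o(1)$, where the error terms are uniform.

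By~\eqref{eq:l2}, $\sum_y\nu(y)^2\le(\log N)^4/N$ with probability $1-o(1)$. On this event, the Cauchy--Schwarz inequality gives $\max_x\nu(\Lambda_x)=o(1)$. With~\eqref{eq:pinu}, we get $\min_x\cD_x(t)\ge1-2\gamma-o_\P(1)$, as required. \qed

\section{Proof of Theorem~\ref{thm:trap}}\label{sec:trap}

In this section $r=d$. The following estimate is classical (see for instance~\cite{Zer}); we include the short proof.

\begin{lemma}\label{lem:norm}
For $z\in\Z^d$, the probability that the displacement of the walk equals $z$ at some time before the first jump is at most $e^{-\|z\|}$. Moreover, $g(z)\ge\beta\exp(-\|z\|-C\sqrt{|z|})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $z\ne0$, and let $\lambda\in\partial\cK$ satisfy $\lambda\cdot z=\|z\|$. Then $\sum_i\beta(e^{\lambda_i}+e^{-\lambda_i})=1$. Consider the tilted walk $S'$ on $\Z^d$, whose increment is $\pm e_i$ with probability $\beta e^{\pm\lambda_i}$. The probability $\beta^m$ that the first $m$ steps of $X$ follow a given lattice path from $0$ to $y$ equals $e^{-\lambda\cdot y}$ times the probability of that path for $S'$. Summing over the paths stopped at their first visit to $z$ gives the first claim.

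By the choice of $\lambda$, the vector $z$ is a positive multiple of the drift $2\beta(\sinh\lambda_i)_i$ of $S'$, whose length is bounded away from $0$ on $\partial\cK$. By Chebyshev's inequality, there is thus $m=O(|z|)$ such that $|S'_m-z|\le C\sqrt{|z|}$ with probability at least $1/2$. We undo the tilt, and then use~\eqref{eq:g} to move to $z$ and jump.
\end{proof}

\subsection{Lower bound.}
Fix $\eps\in(0,1/3)$, and consider the subsets of $\Z^d$
\[
B=\{z:\|z\|\le(1-\eps)R\},\qquad B_0=\{z:\|z\|\le\eps R\}.
\]
Call $x\in V$ a \emph{trap} if $f(x+B)\subset x+B_0$. For $u\in B$, we have
\[
q(B_0-u)\ge\frac{|B_0|-1}{(CR)^dZ}\ge\frac{c}{\log N}.
\]
Since $|B|\sim(1-\eps)^d\log N/\log\log N$, the probability that $x$ is a trap is at least
\[
(c/\log N)^{|B|}=N^{-(1-\eps)^d+o(1)}.
\]
The torus contains $N^{1-o(1)}$ disjoint translates of $B$, and their centers are traps independently. The number of traps among them therefore tends to infinity in probability. In particular, we can find a trap $x$ with $\pi(x+B)=o_\P(1)$.

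Start the walk at $x$. As long as it stays in $x+B$, each jump brings it back to $x+B_0$. From a vertex of $x+B_0$, it can leave $x+B$ before its next jump only by visiting one of $O(R^d)$ vertices, all at distance at least $(1-2\eps)R$ for the norm $\|\cdot\|$. By Lemma~\ref{lem:norm},
\[
\bP_x(X_t\notin x+B)\le C\,t\,R^de^{-(1-2\eps)R}.
\]
Thus $\cD(\lfloor e^{(1-3\eps)R}\rfloor)\to1$ in probability.

\subsection{Upper bound.}
Fix the parameters of Section~\ref{sec:most} so that $\gamma\le1/8$.

\begin{lemma}\label{lem:escape}
There is a constant $C_0=C_0(d)$ such that, for every $\eps'\in(0,1)$, with probability $1-o(1)$,
\[
\min_{x\in V}\bP_x(X\text{ visits }\cG\text{ by time }L)\ge p_0:=e^{-(1+C_0\eps')R}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Fix $x$. Let $w=\lceil\eps'R\rceil$ and $B_w=\{z:|z|\le w\}$, and set
\[
U_1=x+\{z\in\Z^d:\|z\|\le(1+\eps')R\}.
\]
We reveal $f$ on $U_1$, one vertex at a time. A vertex $u$ is declared \emph{open} if the ball $f(u)+B_w$ is disjoint from $U_1$ and from the balls of all earlier open vertices, and \emph{closed} otherwise. Let $U_2$ be the union of the balls of the open vertices of $U_1$. We then reveal $f$ on $U_2$ with the same rule, and let $U$ be the union of the balls of the open vertices of $U_2$. The sets $U_1,U_2,U$ are disjoint, and their sizes are at most a power of $\log N$. By~\eqref{eq:small}, each vertex is closed with conditional probability at most $C\eta$.

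We have $|U_1|\sim(1+\eps')^d/\eta$. The probability that $U_1$ contains at least $(1+\eps'/2)/\eta$ closed vertices is at most
\[
2^{|U_1|}(C\eta)^{(1+\eps'/2)/\eta}=N^{-1-\eps'/2+o(1)}=o(1/N).
\]
Outside this event, $U_1$ has at least $c/\eta$ open vertices. Since $|B_w|\ge c/\eta$, we get $|U_2|\ge c/\eta^2$. The conditional probability that half of the vertices of $U_2$ are closed is then at most $2^{|U_2|}(C\eta)^{|U_2|/2}=o(1/N)$. Outside this second event, $|U|\ge c/\eta^3$. Finally, by~\eqref{eq:trial}, on the event $|\cG(U)|\ge N/2$, the conditional probability that no shortcut from $U$ lands in $\cG(U)$ is at most
\[
\exp\Big(-\frac{c}{\eta^3\log N}\Big)=o(1/N).
\]

By a union bound and Lemma~\ref{lem:robust}, the following holds with probability $1-o(1)$. For every $x$, there are $z_1,z_2,z_3$, with $\|z_1\|\le(1+\eps')R$ and $z_2,z_3\in B_w$, such that the third jump lands in $\cG$ whenever $(\xi_1,\xi_2,\xi_3)=(z_1,z_2,z_3)$. By Lemma~\ref{lem:norm} and~\eqref{eq:g}, this has probability at least
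\[
\exp\big(-(1+\eps')R-C\sqrt R\big)\,\beta^{2w+3}.
\]
The probability that the third jump occurs after time $L$ is $O(N^{-c})$, which is negligible in comparison because $R=o(\log N)$.
\end{proof}

Let $t_2=t_1+L$. On the event of Lemma~\ref{lem:escape}, the strong Markov property shows that $P^{t_2}(x,\cdot)\ge p_0\mu_x$ for every $x$, where $\mu_x$ is a mixture of measures $P^t(v,\cdot)$ with $v\in\cG$ and $t_1\le t\le t_1+L$. Hence $\|\mu_x-\mu_{x'}\|_\tv\le4\gamma\le1/2$, and
\[
\max_{x,x'}\|P^{t_2}(x,\cdot)-P^{t_2}(x',\cdot)\|_\tv\le1-p_0/2 .
\]
The left side is submultiplicative in time and bounds $\cD$ from above~\cite[Section 4.4]{LP}. Therefore
\begin{equation}\label{eq:contract}
\cD(t)\le(1-p_0/2)^{\lfloor t/t_2\rfloor}\qquad\text{for all }t\ge0 .
\end{equation}
Since $t_2=e^{o(R)}$ and $\eps'$ is arbitrary, Theorem~\ref{thm:trap} follows. \qed

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

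\subsection{Upper bound.}
We still have $r=d$, and we let $\eps$ and $b$ in Section~\ref{sec:most} be arbitrary again. We first check that the traps carry little stationary mass. As $R=o(\log T)$, the bound~\eqref{eq:contract} shows that $\cD(\lceil\sqrt T\rceil)=o_\P(1)$. For every $t$, we have $\delta(\pi)\le\delta(P^t(0,\cdot))+2\cD(t)$. Averaging over $\sqrt T\le t\le T$ and using the second limit in~\eqref{eq:defect}, we find that $\delta(\pi)=o_\P(1)$. By~\eqref{eq:overlap} and Proposition~\ref{prop:most},
\begin{equation}\label{eq:pinu2}
\cD_0(t_1)\le\gamma+o_\P(1)\qquad\text{and}\qquad\|\pi-\nu\|_\tv\le\gamma+o_\P(1).
\end{equation}
Given $s>1$, take $\eps$ small and $b=(s-1-2\eps)/(\beta H)$. Then $t_1\le\lfloor st_\star\rfloor$ for large $n$, and $\gamma=e^{-A(s-1-2\eps)/H}$. Letting $\eps\to0$ gives the upper bound, with $c=A/H$.

\subsection{Lower bound.}
Taking $b$ large makes $\gamma$ arbitrarily small in~\eqref{eq:pinu2}. The argument of Section~\ref{subsec:entropy} thus applies, and settles the case $s<1$.

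For $s>1$, let $t=\lfloor st_\star\rfloor$ and use the test function $\chi(x)=\exp(2\pi\mathrm ix_1/n)$. The variable $\nu(\chi)$ has mean zero by translation invariance, and its variance tends to $0$ by Lemma~\ref{lem:meet}. By~\eqref{eq:pinu2}, $\pi(\chi)=o_\P(1)$.

Let $\psi$ be the mean of $\chi$ under $q$ conditioned on $\{|z|>\ell\}$. It is real by symmetry, and
\[
0\le1-\psi\le\frac{C}{n^2Z}\sum_{z\ne0}|z|^{2-d}\le\frac{C}{\log N}.
\]
Use the coupling of Lemma~\ref{lem:coupling}. Let $D$ and $D'$ be the numbers of long jumps of $\wh X$ and $\wh X'$ up to time $t$, and let $D_0$ be the number of those that they share. Lattice steps and short jumps move each walk by at most $t\ell=o(n)$ in total. Given the unfolded trajectories, the displacements of distinct long shortcuts are independent. Hence
\[
\E\chi(X_t)=\E\psi^{D}+o(1),\qquad\E\big[\chi(X_t)\overline{\chi(X'_t)}\big]=\E\psi^{D+D'-2D_0}+o(1).
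\]
By Lemma~\ref{lem:repeat}, $D$ and $D'$ are both $(\beta/4+o_\P(1))t$, and by Lemma~\ref{lem:spread}, $D_0$ is tight. These expectations are therefore $\psi^{\beta t/4}+o(1)$ and $\psi^{\beta t/2}+o(1)$. They are the mean of $\bE_0\chi(X_t)$ and the mean of its squared modulus, so $\bE_0\chi(X_t)=\psi^{\beta t/4}+o_\P(1)$. We conclude that
\[
\cD_0(t)\ge\tfrac12\big|\bE_0\chi(X_t)-\pi(\chi)\big|\ge\tfrac12e^{-Cs}-o_\P(1).
\]
The time needed to reach distance $1/2$ is thus $O(t_\star)$, while the time needed to reach a small distance $\eps$ is at least $c\log(1/\eps)\,t_\star$. This rules out cutoff. \qed

\section{Proof of Theorem~\ref{thm:poly}}

Let $r>d$ and $t=\lfloor n^b\rfloor$. After erasing the loops of the trajectory, each shortcut is used at most once. So $|X_t-X_0|$ is at most $t$ plus the total length of the fresh jumps. Their displacements are i.i.d.\ with law $q$, and
\[
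\sum_z|z|\,q(z)\le C\sum_{m=1}^{dn}m^{d-r}\le Cn^{1-\min\{r-d,1\}}\log n .
\]
Hence $\E|X_t-X_0|=o(n)$. Fix $K$, and consider the balls of radius $n/(3K)$ around the vertices $\lfloor in/K\rfloor e_1$, $0\le i<K$. The walk started at the center of any of them is in that ball at time $t$ with probability $1-o_\P(1)$. The balls are disjoint, so one of them has stationary mass at most $1/K$. Thus $\cD(t)\ge1-1/K-o_\P(1)$, and $K$ is arbitrary. \qed

\end{document}
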